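\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\AVG}{\frac{1}{N}\sum_{n=1}^{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Short Proofs of Loyd's Theorems on Ergodic Averages Along $\Omega(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loyd proved that ergodic averages along $\Omega(n)$, the number of prime
factors of $n$, are strongly sweeping out in every non-atomic ergodic system.
We give a short, self-contained proof that writes down the required set in
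terms of first hitting times. It uses the pigeonhole principle, the
Borel--Cantelli lemma and one second moment computation, and it needs no
Rokhlin tower, transference principle or sweeping-out criterion. We also give
a short proof of Loyd's disjointness theorem for the Erd\H{o}s--Kac and
Bergelson--Richter Theorems.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega(n)$ for the total number of primes in the factorization of
$n\in\N$, repetitions included. Several classical theorems, among them the
Prime Number Theorem, can be read as equidistribution statements for this
sequence. Bergelson and Richter united them in one dynamical result.

\begin{theorem}[\cite{BR}]\label{thm:BR}
If $(X,\mu,T)$ is uniquely ergodic, $g\in C(X)$ and $x\in X$, then
\[
  \lim_{N\to\infty}\AVG g(T^{\Omega(n)}x)=\int_X g\,d\mu .
\]
\end{theorem}

Loyd \cite{Loyd} showed that for measurable functions the same averages
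diverge as badly as possible. Our main purpose is to give a simpler proof of
her theorem, in the following full form.

\begin{theorem}[Loyd]\label{thm:main}
Suppose that $(X,\B,\mu,T)$ is ergodic and non-atomic, with $T$ not
necessarily invertible. Then some $A\in\B$ satisfies
\begin{equation}\label{eq:sso}
  \limsup_{N\to\infty}\AVG 1_A(T^{\Omega(n)}x)=1
  \quad\text{and}\quad
  \liminf_{N\to\infty}\AVG 1_A(T^{\Omega(n)}x)=0
\end{equation}
for almost every $x$. Moreover, the sets $A$ with this property form a dense
$G_\delta$ subset of $\B$. In particular, $\mu(A)$ can be arbitrarily small.
\end{theorem}

This conclusion is known as the \emph{strong sweeping-out property}. The proof
in \cite{Loyd} replaces the averages by Gaussian ones, using the
Hardy--Ramanujan Theorem \cite{HR} and Erd\H{o}s's asymptotic formula for the
number of integers with $k$ prime factors \cite{Erdos}. It then disproves a
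maximal inequality on a Rokhlin tower and applies a general criterion that goes
back to del Junco and Rosenblatt \cite{dJR}. The work closest to ours is that
of Loyd and Mondal \cite{LM}, who observed that the concentration of
$\Omega(n)$ around $\log\log n$ suffices, so that Erd\H{o}s's formula can be
dropped. C\'espedes and Donoso \cite{CD} carried this over to other averaging
schemes; see \cite{BRR} for another extension. Both \cite{LM} and \cite{CD}
still rely on a transference principle, which rests on the Rokhlin Lemma, and
on the method of del Junco and Rosenblatt.

We keep the observation of Loyd and Mondal and replace this dynamical machinery
by one direct construction. Along an orbit, the time remaining until the first
visit to a very small set decreases by one at each step. Reduced modulo $m^3$,
it behaves like a clock. Cut the dial into $m$ arcs of length $m^2$. By the
pigeonhole principle, the points whose clock lies in one suitably chosen arc
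have measure at most $1/m$. Yet most orbits stay in that arc for $m^2$
consecutive steps around some time $t$ of order $m^3$. As $m^2$ is much larger
than $\sqrt t$, this run contains $\Omega(n)$ for nearly all $n\le N$, for a
suitable $N$. We do this for a sparse sequence of values of $m$ and assign the
runs alternately to $A$ and to its complement. The complete proof consists of
Lemma~\ref{lem:turan} and Section~\ref{sec:counter}. The only analytic fact
about primes that it uses is $\sum_p 1/p=\infty$.

The ingredients have classical sources. Lemma~\ref{lem:turan} is a form of
Tur\'an's variance estimate \cite{Turan}. Reducing a hitting time modulo an
integer is the device behind Kakutani's proof of the Rokhlin Lemma (see
\cite{Halmos}), although we need neither a tower nor an inverse for $T$.
Working at widely separated scales is a familiar way to force divergence, and
the effect of long runs is the one seen for moving averages in
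\cite{AdJ,BJR}. The description of the divergent sets as a $G_\delta$ follows
\cite{dJR}.

The second result of \cite{Loyd} says that Theorem~\ref{thm:BR} and the
Erd\H{o}s--Kac Theorem hold independently of one another.

\begin{theorem}[Loyd]\label{thm:EK}
If $(X,\mu,T)$ is uniquely ergodic, $F\in C_c(\R)$, $g\in C(X)$ and $x\in X$,
then
\[
  \lim_{N\to\infty}\AVG
  F\Big(\frac{\Omega(n)-\log\log N}{\sqrt{\log\log N}}\Big)g(T^{\Omega(n)}x)
  =\Big(\frac1{\sqrt{2\pi}}\int_\R F(u)e^{-u^2/2}\,du\Big)\int_X g\,d\mu .
\]
\end{theorem}

In Section~\ref{sec:EK} we reprove this as well, from the Prime Number Theorem
and the Erd\H{o}s--Kac Theorem. The point is that averages along $\Omega(n)$
barely change when $\Omega(n)$ is replaced by $\Omega(n)+1$. The arguments in
\cite{BR,Loyd,Richter} obtain this by constructing a set of primes and a set of
almost primes whose elements match in size. We avoid that construction by
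showing that the averages vary slowly with $N$. Combining slow variation with a
variance estimate follows the pattern of Hildebrand's proof of the Prime Number
Theorem \cite{Hildebrand}. Unlike \cite{Hildebrand,Richter}, we take that
theorem as known.

Applying Theorem~\ref{thm:EK} to the map that swaps two points, with $g=\pm1$,
gives Loyd's corollary for the Liouville function $\lambda(n)=(-1)^{\Omega(n)}$.

\begin{corollary}
For every $F\in C_c(\R)$,
\[
  \lim_{N\to\infty}\AVG
  F\Big(\frac{\Omega(n)-\log\log N}{\sqrt{\log\log N}}\Big)\lambda(n)=0 .
\]
\end{corollary}

\section{Background Material}

\subsection{Measure-preserving systems}

A \emph{measure-preserving system} is a probability space $(X,\B,\mu)$ together
with a measurable map $T:X\to X$ that preserves $\mu$. We identify sets that
differ by a null set, and give $\B$ the metric $\mu(A\triangle A')$. If $\mu$
is non-atomic, there are sets of arbitrarily small positive measure. If the
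system is ergodic and $\mu(E)>0$, then the \emph{first hitting time}
\[
  \tau_E(x):=\min\{k\ge0: T^kx\in E\}
\]
is finite for almost every $x$. Directly from the definition,
\begin{equation}\label{eq:clock}
  \tau_E(T^kx)=\tau_E(x)-k\qquad\text{for }0\le k\le\tau_E(x).
\end{equation}

A continuous map $T$ of a compact metric space $X$ is \emph{uniquely ergodic}
if it has exactly one invariant Borel probability measure $\mu$. In that case
$\frac1J\sum_{j=0}^{J-1}g\circ T^j$ converges uniformly to $\int_X g\,d\mu$ for
every $g\in C(X)$ \cite[Theorem 6.19]{Walters}.

\subsection{Background on \texorpdfstring{$\Omega(n)$}{Omega(n)}}

The letter $p$ denotes a prime, and $q$ denotes a prime power $p^b$ with
$b\ge1$. Thus $\Omega(n)=\sum_{q\mid n}1$. The next lemma is all the arithmetic
needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:turan}
For each $t\in\N$ there is an integer $N\ge t$ such that
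\[
  \AVG(\Omega(n)-t)^2\le 7t .
\]
\end{lemma}

\begin{proof}
Since $\sum_p1/p$ diverges, there is a least $N$ for which
$L:=\sum_{q\le N}1/q$ is at least $t$. Then $N\ge t$ and $L\le t+1$. The
quantity $\sum_{n\le y}\Omega(n)=\sum_{q\le y}\lfloor y/q\rfloor$ is at most
$yL$ for all $y\le N$, and at least $N(L-1)$ for $y=N$. Hence
\[
  \AVG\Omega(n)^2
  =\frac1N\sum_{q\le N}\ \sum_{r\le N/q}\big(\Omega(r)+\Omega(q)\big)
  \le\sum_{q\le N}\frac{L+\Omega(q)}{q}
  \le L^2+L+2,
\]
where the last step uses $\sum_q(\Omega(q)-1)/q=\sum_p(p-1)^{-2}<2$. The
average in the statement is therefore at most
\[
  L^2+L+2-2t(L-1)+t^2=(L-t)^2+L+2t+2\le 3t+4\le 7t. \qedhere
\]
\end{proof}

Two classical theorems are used in Section~\ref{sec:EK} only (see
\cite{Tenenbaum} for both). The Prime Number Theorem states that
$\theta(u):=\sum_{p\le u}\log p$ satisfies $\theta(u)/u\to1$ as $u\to\infty$.
The Erd\H{o}s--Kac Theorem \cite{EK}, in its form for $\Omega$, states that for
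$F\in C_c(\R)$,
\begin{equation}\label{eq:EK}
  \lim_{N\to\infty}\AVG
  F\Big(\frac{\Omega(n)-\log\log N}{\sqrt{\log\log N}}\Big)
  =\frac1{\sqrt{2\pi}}\int_\R F(u)e^{-u^2/2}\,du .
\end{equation}

\section{Counterexamples to Convergence}\label{sec:counter}

Throughout this section $(X,\B,\mu,T)$ is ergodic and non-atomic. We put
$m_j:=2^{4^j}$, so that $m_{j+1}=m_j^4$.

\subsection{Sets with long runs}

\begin{prop}\label{prop:runs}
There are pairwise disjoint sets $C_1,C_2,\ldots\in\B$ with the following
property. For almost every $x$ and all sufficiently large $j$ (depending on
$x$), there is an integer $t\in[m_j^3,2m_j^3)$ such that
\[
  T^kx\in C_j\qquad\text{whenever }|k-t|<m_j^2/2 .
\]
\end{prop}

\begin{proof}
Choose $E_j\in\B$ with $0<\mu(E_j)\le m_j^{-4}$, and let $\tau_j:=\tau_{E_j}$.
Split the residues modulo $m_j^3$ into $m_j$ blocks of $m_j^2$ consecutive
residues. By the pigeonhole principle, for one of these blocks, say $I_j$, the
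set
\[
  B_j:=\{x:\tau_j(x)<\infty \text{ and } \tau_j(x)\bmod m_j^3\in I_j\}
\]
has measure at most $1/m_j$. Define
\[
  C_j:=B_j\setminus\bigcup_{i>j}B_i
  \qquad\text{and}\qquad
  D_j:=E_j\cup\bigcup_{i>j}B_i .
\]
The sets $C_j$ are pairwise disjoint, and $\mu(D_j)\le3m_j^{-4}$. The points
$x$ with $T^kx\in D_j$ for some $0\le k<3m_j^3$ thus have measure at most
$9/m_j$, which is summable. By the Borel--Cantelli lemma, for almost every $x$
and all large $j$,
\begin{equation}\label{eq:avoid}
  T^kx\notin D_j\qquad\text{for }0\le k<3m_j^3 .
\end{equation}

Fix such $x$ and $j$. After discarding a null set, we have
$3m_j^3\le\tau_j(x)<\infty$. Choose $t\in[m_j^3,2m_j^3)$ so that $\tau_j(x)-t$
is congruent modulo $m_j^3$ to the middle residue $\min I_j+m_j^2/2$ of $I_j$.
If $|k-t|<m_j^2/2$, then $0\le k<3m_j^3$, and \eqref{eq:clock} shows that
$\tau_j(T^kx)=\tau_j(x)-k$ lies in $I_j$ modulo $m_j^3$. So $T^kx\in B_j$, and
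\eqref{eq:avoid} gives $T^kx\in C_j$.
\end{proof}

\subsection{Failure of pointwise convergence}

For $A\in\B$, write $S_NA(x):=\AVG1_A(T^{\Omega(n)}x)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$, $j$ and $t$ be as in Proposition~\ref{prop:runs}, and take
$N\ge t\ge m_j^3$ from Lemma~\ref{lem:turan}. By Chebyshev's inequality, the
proportion of $n\le N$ with $|\Omega(n)-t|\ge m_j^2/2$ is at most
$28t/m_j^4\le56/m_j$. For every other $n\le N$ we have
$T^{\Omega(n)}x\in C_j$. Therefore
\[
  S_NA(x)\ge1-\frac{56}{m_j}\quad\text{if }C_j\subseteq A,
  \qquad
  S_NA(x)\le\frac{56}{m_j}\quad\text{if }C_j\cap A=\emptyset .
\]
So \eqref{eq:sso} holds almost everywhere for any $A$ that contains infinitely
many of the $C_j$ and is disjoint from infinitely many of them. For instance,
we may take
\[
  A=C_2\cup C_4\cup C_6\cup\cdots .
\]

It remains to show that the family $\mathcal R$ of sets satisfying
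\eqref{eq:sso} almost everywhere is a dense $G_\delta$. Given any $A_0\in\B$,
add to it the $C_j$ with $j\ge J$ even, and remove the $C_j$ with $j\ge J$ odd.
The result lies in $\mathcal R$, and its distance from $A_0$ is at most
$\sum_{j\ge J}\mu(C_j)$, which tends to $0$. Hence $\mathcal R$ is dense.

Finally, by dominated convergence, $\limsup_NS_NA=1$ almost everywhere if and
only if for every $K\in\N$ there is $K'\ge K$ with
\[
  \int_X\max_{K\le N\le K'}S_NA\,d\mu>1-\frac1K .
\]
As $T$ preserves $\mu$, this integral changes by at most $K'\mu(A\triangle A')$
when $A$ is replaced by $A'$. So the inequality is an open condition on $A$,
and the first half of \eqref{eq:sso} defines a $G_\delta$ set. The second half
is the first half for $X\setminus A$, and taking complements is an isometry of
$\B$. Hence $\mathcal R$ is a $G_\delta$.
\end{proof}

\section{Independence of the Erd\H{o}s--Kac and Bergelson--Richter Theorems}
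\label{sec:EK}

For $a:\N\cup\{0\}\to\C$ with $|a|\le1$ and real $y\ge1$, put
\[
  M_a(y):=\frac1y\sum_{n\le y}a(\Omega(n)),
  \qquad a^+(k):=a(k+1).
\]
All error terms involving $a$ in this section are uniform in $a$.

\subsection{A passage to logarithmic averages}

We use Chebyshev's identity $\log n=\sum_{p^b\mid n}\log p$ as it is used in
the theory of mean values of multiplicative functions \cite{Wirsing}.

\begin{lemma}\label{lem:slow}
For each fixed $c\ge1$, we have $M_a(y/c)=M_a(y)+o(1)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Since $\sum_{n\le y}\log(y/n)\le y$,
\[
  M_a(y)\,y\log y
  =\sum_{n\le y}a(\Omega(n))\log n+O(y)
  =\sum_{r\le y}a^+(\Omega(r))\,\theta(y/r)+O(y).
\]
In the second step we inserted Chebyshev's identity, wrote $n=pr$ in the terms
with $b=1$, and bounded the other terms by
$y\sum_p\sum_{b\ge2}p^{-b}\log p=O(y)$. For each $\epsilon>0$, the Prime Number
Theorem gives $|\theta(u)-u|\le\epsilon u+O_\epsilon(1)$ for all $u\ge1$.
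Replacing $\theta(y/r)$ by $y/r$ thus costs at most
$\epsilon y\log y+O_\epsilon(y)$. Hence
\[
  M_a(y)=\frac1{\log y}\sum_{r\le y}\frac{a^+(\Omega(r))}{r}+o(1).
\]
The sum here is $O(\log y)$. When $y$ is replaced by $y/c$, both the sum and
$\log y$ change by $O_c(1)$, so their quotient changes by $o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:EK}}

The following is a uniform version of the main theorem of \cite{Richter}.

\begin{prop}\label{prop:shift}
As $N\to\infty$, we have $\sup_{|a|\le1}|M_{a^+}(N)-M_a(N)|\to0$.
\end{prop}

\begin{proof}
Fix a finite non-empty set $P$ of primes. Let $\ell:=\sum_{p\in P}1/p$, and let
$w(n)$ count the primes of $P$ that divide $n$. The function $w$ is periodic.
By the Chinese Remainder Theorem, the mean of $(w(n)-\ell)^2$ over a period is
$\sum_{p\in P}\frac1p(1-\frac1p)\le\ell$. The Cauchy--Schwarz inequality then
gives
\[
  \Big|\AVG w(n)a(\Omega(n))-\ell M_a(N)\Big|\le\sqrt\ell+o(1).
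\]
On the other hand, writing $n=pr$ and using Lemma~\ref{lem:slow},
\[
  \AVG w(n)a(\Omega(n))=\sum_{p\in P}\frac1p\,M_{a^+}(N/p)
  =\ell M_{a^+}(N)+o(1).
\]
Thus $|M_{a^+}(N)-M_a(N)|\le\ell^{-1/2}+o(1)$, and $\ell$ can be made
arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EK}]
We may assume that $|F|\le1$ and $|g|\le1$. For $N\ge3$, set
\[
  F_N(k):=F\Big(\frac{k-\log\log N}{\sqrt{\log\log N}}\Big),
  \qquad
  V_N(g):=\AVG F_N(\Omega(n))\,g(T^{\Omega(n)}x).
\]
Since $F$ is uniformly continuous, $\sup_k|F_N(k+1)-F_N(k)|\to0$.
Proposition~\ref{prop:shift} is uniform in $a$, so it applies to
$a(k)=F_N(k)g(T^kx)$ and yields $V_N(g)=V_N(g\circ T)+o(1)$. Iterating, we get
$V_N(g)=V_N(g_J)+o(1)$ for each fixed $J$, where
$g_J:=\frac1J\sum_{j=0}^{J-1}g\circ T^j$. Consequently
\[
  \limsup_{N\to\infty}\Big|V_N(g)-V_N(1)\int_Xg\,d\mu\Big|
  \le\sup_X\Big|g_J-\int_Xg\,d\mu\Big| .
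\]
By unique ergodicity, the right side tends to $0$ as $J\to\infty$. The limit of
$V_N(1)$ is given by \eqref{eq:EK}, which completes the proof.
\end{proof}

\end{document}
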